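\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lrho}{\underline{\rho}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lim}{Lim}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[On the order of equivalent entire functions]{On the order of topologically equivalent entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Epstein conjectured that the order $\rho$ of an entire function with finitely many singular values depends only on its topological type, and Bishop found a counterexample. We determine how much the order can change. A $K$-quasiconformal equivalence multiplies $2\rho-1$ by a factor in $[1/K,K]$. All these factors occur for bounded singular sets, and exactly those in $(1/K,K)$ occur for finite singular sets. We also characterize the order as a function of the deformation parameter for bounded singular sets, and we realize every such function with three singular values, after one fixed change of parameter. In particular, a single topological type contains functions of every order in $(1/2,\infty)$.
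\end{abstract}
\maketitle

\section{Introduction and Main Results}

For a transcendental entire function $f$ let $M(r,f)=\max_{|z|\le r}|f(z)|$. The order $\rho(f)$ and the lower order $\lrho(f)$ are the upper and lower limits of $\log\log M(r,f)/\log r$ as $r\to\infty$. The singular set $S(f)$ is the closure of the set of critical and finite asymptotic values. The Speiser class $\cS$ consists of those $f$ for which $S(f)$ is finite, and the Eremenko--Lyubich class $\cB$ of those for which it is bounded. We write $\D_r=\{|z|<r\}$ and $\HH=\{\re\zeta>0\}$. The hyperbolic distance $d$ in $\HH$ is normalized by $d(1,K)=\log K$ for $K\ge1$.

Following \cite{EL92}, we call $f$ and $g$ \emph{topologically equivalent} if $\psi\circ f=g\circ\phi$ for orientation-preserving homeomorphisms $\phi,\psi$ of $\C$. We call them \emph{$K$-equivalent} if $\phi$ and $\psi$ can be chosen $K$-quasiconformal. In $\cS$, topologically equivalent functions are $K$-equivalent for some $K$. The H\"older continuity of quasiconformal maps gives
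\begin{equation}\label{Holder}
K^{-1}\rho(f)\le\rho(g)\le K\rho(f)
\end{equation}
for $K$-equivalent functions, see \cite{ER15}. Epstein's \emph{order conjecture} asserted that in $\cS$ the two orders are always equal. This is true for functions with at most two singular values. It fails for meromorphic functions (K\"unzi \cite{Kun55}, see also \cite{AC21}) and in $\cB$ (Epstein and Rempe \cite{ER15}). The conjecture itself was disproved by Bishop.

\begin{thm}[Bishop \cite{Bis15b}]
There are topologically equivalent entire functions with three singular values and different orders.
\end{thm}

The problem is connected with a theorem of Littlewood \cite{Lit52}, made unconditional by Lewis and Wu \cite{LW88}: for an entire function of finite order, most preimages of almost every value lie in a set of small density. As Geyer explains in \cite{Gey14}, a locally uniform bound on the number of the remaining, exceptional, preimages forces the order of $f\in\cS$ to be invariant. He constructed functions in $\cB$ with at least $c\log r$ exceptional preimages in $\D_r$. So the order can change only because of exceptional preimages, and one would like to know how large a change they can produce. I know of no earlier general restriction besides \eqref{Holder} and the classical bound $\rho\ge1/2$ in $\cB$. Our first result gives the full answer.

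\begin{thm}\label{TwoPoint}
Let $K>1$ and $\rho_0,\rho_1\in[1/2,\infty)$. There are $K$-equivalent functions in $\cB$ of orders $\rho_0$ and $\rho_1$ if and only if
\begin{equation}\label{Sharp}
K^{-1}(2\rho_0-1)\le 2\rho_1-1\le K(2\rho_0-1).
\end{equation}
There are such functions in $\cS$ if and only if both inequalities are strict or $\rho_0=\rho_1=1/2$. In that case three singular values suffice.
\end{thm}

We deduce this from a description of the order as a function of the parameter. Let $f\in\cB$ and $\|\mu\|_\infty\le1$. For $\zeta\in\HH$ let $\psi_\zeta$ be a quasiconformal map of $\C$ with Beltrami coefficient $\frac{\zeta-1}{\zeta+1}\mu$, and choose a quasiconformal map $\phi_\zeta$ such that $f_\zeta=\psi_\zeta\circ f\circ\phi_\zeta^{-1}$ is entire. We call $(f_\zeta)$ a \emph{Beltrami family}. The functions $f_\zeta$ and $f_{\zeta'}$ are $e^{d(\zeta,\zeta')}$-equivalent. Up to affine maps, $f_1=f$, and every function $K$-equivalent to $f$ occurs as $f_K$ for some $\mu$.

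If $S(f)=\{e_1,e_2,e_3\}$, we can take $\mu=e^{i\theta}|q|/q$ with $q(w)=\prod(w-e_j)^{-1}$. By Teichm\"uller's theorem this identifies $\HH$ isometrically with the Teichm\"uller space of $\C\setminus S(f)$. The family then contains, up to affine maps, every function topologically equivalent to $f$, and we call it \emph{complete}.

Let $\Delta=\{|\alpha-1|<1\}$, and let $\cA$ be the space of holomorphic maps $\HH\to\overline\Delta$, with the topology of locally uniform convergence. For a nonempty compact set $A\subset\cA$ define $\rho_A,\lrho_A:\HH\to[1/2,\infty]$ by
\[
\frac1{\rho_A(\zeta)}=\min_{\alpha\in A}\re\alpha(\zeta),\qquad
\frac1{\lrho_A(\zeta)}=\max_{\alpha\in A}\re\alpha(\zeta).
\]

\begin{thm}\label{ClassB}
For every Beltrami family in $\cB$ there is a nonempty compact set $A\subset\cA$ such that $\rho(f_\zeta)=\rho_A(\zeta)$ and $\lrho(f_\zeta)=\lrho_A(\zeta)$ for all $\zeta\in\HH$. Conversely, every such $A$ arises from some Beltrami family in $\cB$.
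\end{thm}

\begin{thm}\label{ClassS}
There is a holomorphic map $\omega:\HH\to\HH$, with $\omega(x)/x\to1$ as $x\to+\infty$, that has the following property. For every nonempty compact set $A\subset\cA$ there is a complete family of entire functions with three singular values such that
\[
\rho(f_\zeta)=\rho_A(\omega(\zeta)),\qquad \lrho(f_\zeta)=\lrho_A(\omega(\zeta))\qquad\text{for all }\zeta\in\HH.
\]
\end{thm}

\begin{cor}\label{AllOrders}
There is an entire function with three singular values that is topologically equivalent to functions of every order in $(1/2,\infty)$. There is also a complete family in which the order is constant on a nonempty open set, but not constant.
\end{cor}

\begin{rem}
The interval $(1/2,\infty)$ cannot be enlarged, since the orders $1/2$ and $\infty$ are invariant by \eqref{Sharp} and \eqref{Holder}. By Theorem \ref{TwoPoint}, the map $\omega$ cannot be the identity. We do not claim that the order factors through $\omega$ in every complete family. For a single function in $\cS$, the order and the lower order were prescribed by Drasin \cite{Dra}.
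\end{rem}

Several of the ideas have precedents. The disk $\Delta$ is the one in Ahlfors's spiral theorem, which Eremenko and Levin \cite{ELe89} applied to Poincar\'e functions. Superharmonicity of the regularized reciprocal order in holomorphic families goes back to Lelong \cite{LG86}. Theorem \ref{ClassB} is analogous to the description of dimensions under holomorphic motions by Fuhrer, Ransford and Younsi \cite{FRY23}, which builds on \cite{Ast94}. The strictness argument is in the spirit of McMullen \cite{McM89}. Our examples combine Bishop's quasiconformal folding \cite{Bis15a} with the representation of Herglotz functions by laminates, familiar from the theory of composites \cite{Mil02}.

\section{Proofs}

The restrictions on the order come from the univalence of $f^{-1}$ in a tract. For the examples we build a function with a single spiralling tract, and we fill the rest of the plane with fine combs. Moving the singular values distorts each comb, on average, by an affine map. Combs pointing in different directions then add up to an arbitrary Herglotz function of the parameter.

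Lengths and straight lines in the punctured $z$-plane refer to the metric $|dz|/|z|$. We use the following standard facts; see \cite{AIM09} for the first two and \cite{DE86} for the third.

(Q1) The $K$-quasiconformal maps of $\C$ fixing $0$ and $1$ form a compact family. Hence, if $\phi$ is $K$-quasiconformal and fixes $0$, then $\log\phi$ changes by at most $C(K)(1+\ell)$ along a path of length $\ell$, and $\log|\phi(z)|\asymp\log|z|$ as $z\to\infty$.

(Q2) Let $\phi_i\to\phi$ and $\Lambda_i\to\Lambda$ locally uniformly, all maps being $K$-quasiconformal. If the Beltrami coefficients satisfy $\mu_{\phi_i}-\mu_{\Lambda_i}\to0$ locally in measure, then $\mu_\phi=\mu_\Lambda$. Indeed, the coefficients of $\phi_i\circ\Lambda_i^{-1}$ tend to $0$ in measure, so the limit is conformal.

(Q3) A quasisymmetric map between the boundaries of two quasidisks has a canonical extension, namely the Douady--Earle extension transported by Riemann maps. It is a diffeomorphism in the interior, with dilatation bounded in terms of the constants involved. If the boundary curves and the boundary maps converge uniformly, with bounded constants, the extensions converge locally in $C^1$.

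\subsection{The necessary condition}
Grunsky's inequality \cite{Dur83} states that
\[
\Bigl|\log\frac{G(z)}z+\log(1-|z|^2)\Bigr|\le\log\frac{1+|z|}{1-|z|}
\]
for univalent $G(z)=z+\cdots$ in the unit disk. Let $Z$ be univalent and zero-free in a half-plane $\{\re u>a\}$, with $Z(u)\to\infty$ as $u\to+\infty$. By Koebe's theorem, $\log Z$ is Lipschitz in the hyperbolic metric. Transferring Grunsky's inequality to the half-plane therefore gives
\begin{equation}\label{Grunsky}
|\log Z(u')-\log u|\le\log u+O(1)\qquad(u\to+\infty),
\end{equation}
whenever $u'$ stays at bounded hyperbolic distance from the real number $u$.

Let $f\in\cB$, and choose $R_0$ with $S(f)\cup\{f(0)\}\subset\D_{R_0}$. Each component of $\{|f|>R_0\}$, or \emph{tract}, is the image of $\{\re u>\log R_0\}$ under a zero-free conformal map $Z$ with $f(Z(u))=e^u$, see \cite{EL92}. Fix one such $Z$. For large $r$ choose a real $u_r$ such that $z_r=Z(u_r)$ has modulus $r$, with $u_r\to\infty$. Put $L(r)=\log\log M(r,f)$. Then $\log u_r\le L(r)$, so $|\log z_r|\le 2L(r)+O(1)$ by \eqref{Grunsky}.

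Let $\cM$ be the open unit ball of $L^\infty(\C)$. For $\mu\in\cM$ let $\psi^\mu$ and $\phi^\mu$ be the quasiconformal maps fixing $0$ and $1$ with coefficients $\mu$ and $f^*\mu$, and let $f^\mu=\psi^\mu\circ f\circ(\phi^\mu)^{-1}$. Define
\[
\alpha_r(\mu)=\frac{\log Z(u_r)+\log(\phi^\mu(z_r)/z_r)}{L(r)}=\frac{\log\phi^\mu(z_r)}{L(r)},
\]
where $\log(\phi^\mu(z)/z)$ is the branch vanishing at $z=1$. These functions are holomorphic in $\mu$. By (Q1) they are uniformly bounded on every smaller ball.

\begin{lem}\label{Exponent}
For every $\mu\in\cM$ we have $\limsup_{r\to\infty}|\alpha_r(\mu)-1|\le1$ and
\[
1/\rho(f^\mu)=\liminf_{r\to\infty}\re\alpha_r(\mu),\qquad 1/\lrho(f^\mu)=\limsup_{r\to\infty}\re\alpha_r(\mu).
\]
If $f\in\cS$ and $\mu,\mu'$ represent the same point of the Teichm\"uller space of $\C\setminus S(f)$, then $\alpha_r(\mu)-\alpha_r(\mu')\to0$.
\end{lem}

\begin{proof}
For large real $u$ we have $\phi^\mu(Z(u))=Z^\mu(u')$, where $Z^\mu$ parametrizes a tract of $f^\mu$ and $u'=\log\psi^\mu(e^u)$. By (Q1), $|u'|\le Cu$ and $\re u'\ge u/C$. So \eqref{Grunsky} applies, and $|\log\phi^\mu(z_r)-t|\le t+O(1)$ with $t=\log u_r\le L(r)$. The disks $\{|\xi-t|\le t\}$ increase with $t$, which proves the first claim.

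Let $r_-$ and $r_+$ be the minimum and maximum of $|\phi^\mu|$ on $|z|=r$. By (Q1), $\log r_\pm=\log|\phi^\mu(z_r)|+O(1)$ and
\[
\log\log M(r_-,f^\mu)-O(1)\le L(r)\le\log\log M(r_+,f^\mu)+O(1).
\]
This gives the two formulas.

Finally, let $\mu$ and $\mu'$ be equivalent. Lifting the isotopy as in \cite{ER15} shows that $f^\mu$ and $f^{\mu'}$ agree up to affine maps. After these affine changes, $\phi^\mu(Z(u))$ and $\phi^{\mu'}(Z(u))$ lie in the same tract for large $u$. By the first paragraph they are at bounded hyperbolic distance in it, so their logarithms differ by $O(1)$.
\end{proof}

Restrict the $\alpha_r$ to a Beltrami family, and let $A$ be the set of their limit functions as $r\to\infty$. Montel's theorem and Lemma \ref{Exponent} give the first half of Theorem \ref{ClassB}. In particular $1/\rho(f_\zeta)$ and $1/\lrho(f_\zeta)$ are continuous.

For $\alpha\in\Delta$ put $a=\alpha-1$. Then
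\begin{equation}\label{Pick}
\Bigl|\nabla\log\Bigl(\frac2{\re\alpha}-1\Bigr)\Bigr|=\frac{2}{1-(\re a)^2}\le\frac{2}{1-|a|^2}.
\end{equation}
By the Schwarz--Pick lemma, for every $\alpha\in\cA$ the quantity $2/\re\alpha-1$ changes by at most a factor $e^{d(\zeta,\zeta')}$ between $\zeta$ and $\zeta'$. The same is then true of $2\rho_A-1$. This proves the necessity of \eqref{Sharp}.

\subsection{Strictness in the Speiser class}
Suppose that $1/2<\rho(f_1)<\infty$ and $2\rho(f_K)-1=K(2\rho(f_1)-1)$. Choose $\alpha\in A$ with $\re\alpha(K)=1/\rho(f_K)$. As $\re\alpha(1)\ge1/\rho(f_1)$, \eqref{Pick} shows that $\alpha$ gives equality in the Schwarz--Pick lemma. The necessity part of Theorem \ref{TwoPoint} is thus completed by the following lemma.

\begin{lem}
If $f\in\cS$, then no $\alpha\in A$ maps $\HH$ conformally onto $\Delta$.
\end{lem}

\begin{proof}
Suppose that $\alpha=\lim\alpha_{r_n}$ does. Let $\Lim$ be the limit along a free ultrafilter, and put $\alpha^*=\Lim\alpha_{r_n}$ on $\cM$ and $m=1-|\alpha^*(0)-1|^2>0$. By Lemma \ref{Exponent}, $\alpha^*$ descends to a holomorphic function on Teichm\"uller space. Its differential at $0$ is therefore $\mu\mapsto\iint\mu q$, where $q$ is an integrable holomorphic quadratic differential on $\C\setminus S(f)$, see \cite{Hub06}. Our assumption gives $\iint|q|\ge m$.

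For $\nu\in L^\infty(\C)$ and small $\lambda$, let $\Phi_\lambda$ be the normalized map with coefficient $\lambda\nu$. The variational formula says that
\[
\partial_\lambda\log\Phi_\lambda(z_r)\big|_{\lambda=0}
=\frac1\pi\iint\frac{\nu(z)}z\Bigl(\frac1{z-1}-\frac1{z-z_r}\Bigr)
=\frac1\pi\iint_{1<|z|<r}\frac{\nu(z)}{z^2}+O(\|\nu\|_\infty).
\]
Put
\[
I(\nu)=\Lim\frac1{\pi L(r_n)}\iint_{1<|z|<r_n}\frac{\nu(z)}{z^2},\qquad
a(E)=I\bigl(1_{f^{-1}(E)}\,z/\bar z\bigr).
\]
Then $I(f^*\mu)=\iint\mu q$, and $a$ is a finitely additive measure. Taking $\mu=1_E\,\bar q/|q|$ shows that $\iint_E|q|\le a(E)$.

For $\nu=1_{f^{-1}(\D_R)}z/\bar z$ and $|\lambda|<1$, the map $\Phi_\lambda\circ Z$ is conformal in a half-plane. By \eqref{Grunsky}, the function $\lambda\mapsto\Lim\log\Phi_\lambda(z_{r_n})/L(r_n)$ takes values in $\overline\Delta$. The Schwarz--Pick lemma gives $a(\D_R)\le m$ for every $R$.

Fix a closed disk $D\subset\{|w|>R_0\}$. We claim that there is $\epsilon>0$ such that
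\begin{equation}\label{Loss}
\Bigl|\iint_D\frac{\bar q}{|q|}\,(V')^2\Bigr|\le(1-\epsilon)\iint_D|V'|^2
\end{equation}
for every branch $V$ of $\log f^{-1}$ on $D$. As a function of $u=\log w$, each such $V$ is univalent in $\{\re u>\log R_0\}$. If the claim fails, a limit of affinely normalized branches is a univalent function $V$ in this half-plane with $(dV)^2=c\,q(w)\,dw^2$, first over $D$ and then everywhere. Since $q(w)=O(w^{-3})$ at infinity, $dV/du$ is a power series in $e^{-u/2}$ without constant term. So $V$ has period $4\pi i$, contradicting univalence.

The components of $f^{-1}(D)$ have bounded diameter in the metric $|dz|/|z|$, by Koebe's theorem. Those meeting $|z|=1$ or $|z|=r_n$ therefore have bounded total area in this metric. Summing \eqref{Loss} over the other components in $1<|z|<r_n$ gives $\iint_D|q|\le(1-\epsilon)a(D)$. Hence, for large $R$,
\[
\iint_{\D_R}|q|\le a(\D_R)-\epsilon\,a(D)\le m-\epsilon\iint_D|q|.
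\]
Letting $R\to\infty$ contradicts $\iint|q|\ge m$.
\end{proof}

\subsection{Folding}
The construction in this subsection is a variant of Bishop's \cite{Bis15a}. We give it in full, since we need to know the limit of its Beltrami coefficient.

A \emph{frame} is a closed set $X\subset\{|z|\ge1\}$ with connected complement $\Omega$. It consists of a locally finite polygonal tree, with one end and with a leaf at $1$, and of disjoint closed rectangles called \emph{teeth}. The tree and the boundaries of the teeth are divided into straight edges, shorter than a small absolute constant. We require the following.
\begin{itemize}
\item Adjacent edges meet at angles at least $\pi/2$, and their lengths differ by at most a factor $2$.
\item Each edge $e$ is at distance at least $|e|/4$ from all edges disjoint from it.
\item Each tooth is similar to $[0,a]\times[-H,H]$ with unit edges, for integers $H\ge2$ and $a\ge4H$. It meets the tree exactly in its left side.
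\end{itemize}
The edges form a bipartite graph. All constants in this subsection are absolute.

Let $\tau$ map $\Omega$ conformally onto the upper half-plane, with $\tau(1)=0$ and $\tau(\infty)=\infty$. Let $h:\R\to\partial\Omega$ run around $X$ with $\Omega$ on its left, starting from $h(0)=1$ and mapping each $[k,k+1]$ linearly onto a side of an edge. Put $\beta=\tau\circ h$ and $\ell_k=\beta(k+1)-\beta(k)$. The map $\tau$ extends by reflection across each side, and it does so at the corner $h(k)$, of angle $\theta_k\in[\pi/2,2\pi]$, after the corner is straightened by a power map. So Koebe's theorem gives
\[
\ell_{k-1}\asymp\ell_k,\qquad \beta'(k+x)\asymp\ell_k|x|^{\pi/\theta_k-1}\quad(|x|\le 3/4).
\]
It also gives $\ell_k\asymp\im\tau$ at the point of $\Omega$ at distance $|e|/10$ from the middle of the side. We assume that all $\ell_k$ exceed a large absolute constant $\ell_*$.

\emph{The collar.} Choose integers $m_k\equiv k\pmod 2$ with $|m_k+\frac12-\beta(k+\frac12)|\le1$. Let $Q_k$ and $Q_k'$ be the quadrilaterals with upper vertices $m_{k-1}+\frac12+i\ell_{k-1}$ and $m_k+\frac12+i\ell_k$, and with bases
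\[
[\beta(k-\tfrac12),\beta(k+\tfrac12)]\quad\text{and}\quad[m_{k-1}+\tfrac12,m_k+\tfrac12],
\]
respectively. The two families tile the same region. Let $B=[-\frac12,\frac12]\times[0,2]$. Let $\Theta_k:B\to Q_k$ be the extension (Q3) of the map that equals $\beta(k+x)$ on the base and is linear on the other sides. It is uniformly quasiconformal.

\emph{The trees.} Put $N_k=(m_k-m_{k-1}-1)/2$, and define $J=J_k$ by $4^J\le N_k<4^{J+1}$. For $0\le j\le J$, divide the horizontal section of $B$ at height $y_j=1-2^{-j}$ into $2^j$ equal intervals and mark their midpoints. Join each marked point of level $j-1$ to the two nearest ones of level $j$. This gives a binary tree $Y_k$ rooted at $0$. Divide each segment ending at a level $j<J$ into $2^j$ equal edges. Divide each segment ending at level $J$ into equal edges, in numbers differing by at most one, so that $Y_k$ has $N_k$ edges in all. These numbers are comparable to $2^J$.

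\emph{Unfolding.} We define $\Gamma_k:B\setminus Y_k\to Q_k'$, beginning with the boundary. Going along the base of $B$ and around $Y_k$, we meet a half edge, then $2N_k$ sides of edges, then a half edge. Map these linearly and in order onto the intervals into which $\Z$ cuts the base of $Q_k'$. On the right side of $B$, send height $y_j$ to height $2^j$ for $1\le j\le\min(J_k,J_{k+1})$, send corners to corners, and interpolate linearly. Treat the left side likewise, using $\min(J_{k-1},J_k)$, and map the top linearly.

Next consider a component of $\{y=y_j\}\cap B\setminus Y_k$, where $1\le j\le J$. If both its ends lie on $Y_k$, their images bound a real interval of length $\asymp2^j$. Map the component at constant speed onto the two legs of the isosceles right triangle above this interval. Otherwise map it linearly onto the segment joining the images of its ends.

These crosscuts divide $B\setminus Y_k$ into pieces. A piece between heights $y_{j-1}$ and $y_j$ is a triangle or trapezoid of size $2^{-j}$. It corresponds to a polygon of size $\asymp 2^j$ with at most six sides and uniformly nondegenerate shape; for the pieces along the sides of $B$ we use $|J_k-J_{k\pm1}|\le C$. The top piece $[-\frac12,\frac12]\times[y_J,2]$ corresponds to the part of $Q_k'$ above a uniformly Lipschitz graph of height $O(2^J)$, and its boundary is stretched by a factor $\asymp4^J\asymp\ell_k$ everywhere. So all boundary maps are uniformly bi-Lipschitz after scaling, and we extend them by (Q3).

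Let $\Psi=\Gamma_k\circ\Theta_k^{-1}\circ\tau$ on $\tau^{-1}(Q_k)$, and $\Psi=\tau$ elsewhere. This is a uniformly quasiconformal map from $\Omega$, slit along the new trees, onto the upper half-plane. Each side of an old or new edge goes to an interval $[m,m+1]$. The integers corresponding to any one vertex have the same parity.

\emph{The map $g$.} Fix a bi-Lipschitz map $\chi$ from the upper half of $\{1\le|w|\le e^\pi\}$ onto the upper half of $\{|w|\le e^\pi\}$. We take it symmetric in the imaginary axis, with $\chi(e^{i\pi t})=1-2t$, and equal to the identity on the rest of the boundary. Define it on the lower half by conjugation. Let $\sigma_0(u)=\chi(e^{-i\pi u})$ for $0\le\im u\le1$, and $\sigma_0(u)=e^{-i\pi u}$ for $\im u\ge1$. Let $\sigma$ agree with $\sigma_0$, except that $\sigma(u)=e^{-i\pi u}$ on the unit squares above the intervals that come from edges of teeth. Put $g=\sigma\circ\Psi$ in $\Omega$. By the parity condition, $g$ is continuous across all edges other than those of the teeth.

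In a tooth $[0,a]\times[-H,H]$, with coordinate $\xi$, take a uniformly bi-Lipschitz map
\[
\Xi:[0,a]\times[0,H]\to[0,a+2H]\times[0,H]
\]
with the following properties. It equals $\xi+H$ for $2H\le\re\xi\le a-2H$. It maps the left, top and right sides isometrically onto the top, and it maps $[H,a-H]$ onto the base. On each of the two ends we can use a rescaled copy of a fixed map. Put $g=\pm e^{-\pi H}\sigma_0\circ\Xi$, and extend by $g(\bar\xi)=\overline{g(\xi)}$. For the right choice of sign, this matches the values of $g$ on the boundary of the tooth.

\begin{lem}\label{Fold}
The map $g$ is $K_0$-quasiregular in $\C$, with an absolute constant $K_0$. Its critical values are $\pm1$ and the numbers $\pm e^{-\pi H}$ given by the teeth, and it has no finite asymptotic values. We have $|g|\le1$ on $X$, and $\log|g|\le C|\tau|$ on $\Omega\setminus\tau^{-1}(Q_0)$. Moreover $g=e^{-i\pi\tau}$, except within distance $C|e|$ of the edges $e$.
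\end{lem}

\begin{proof}
The map is continuous, and it is uniformly quasiregular off a locally finite union of smooth arcs, which is removable. It is locally injective except at vertices and at the points of the teeth where $\Xi$ is an integer. This gives the critical values. The bound for $\log|g|$ holds because $\im\Psi\le C\ell_k\le C'|\tau|$ on $\tau^{-1}(Q_k)$ for $k\ne0$. By Koebe's theorem, $\tau^{-1}(Q_k)$ lies within distance $C|e|$ of an edge $e$ at $h(k)$, which gives the last assertion.

Consider the disjoint closed sets $E_1=\R\setminus(-1,1)$ and $E_2=i\R\cup\overline{\D}_{1/2}$. The set $g^{-1}(E_1)$ contains the $\Psi$-preimages of the vertical rays above $\Z$. The set $g^{-1}(E_2)$ contains those of the rays above $\Z+\frac12$, and it separates the vertices of each tooth from one another. So for $j=1,2$, each component of $\C\setminus g^{-1}(E_j)$ lies in the union of finitely many teeth and finitely many sets $\Psi^{-1}([m,m+1]\times[0,\infty))$. On such a union $g(z)\to\infty$ as $z\to\infty$. A path on which $g$ has a finite limit eventually avoids $g^{-1}(E_1)$ or $g^{-1}(E_2)$, so it cannot tend to $\infty$.
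\end{proof}

\subsection{Combs}
A \emph{comb} is a family of equal teeth whose left sides lie on one segment of the tree, separated by gaps one edge wide. Each gap is closed at its left end. We use a coordinate $\xi=x+iy$ in which the edges have unit length, the vertices lie in $\Z+i\Z$, and the axes of the teeth lie on the lines $y\in(2H+1)\Z$. Call a quasiconformal map $\psi$ of $\C$ \emph{admissible} if it is odd and conformal near $\infty$.

\begin{lem}\label{Periodic}
For $H\ge2$ and admissible $\psi$ there is a Beltrami coefficient $\nu_{H,\psi}$, with periods $1$ and $(2H+1)i$, that has the following property. Take a sequence of frames with combs of this $H$ that exhaust the $\xi$-plane, and suppose that $\ell_k\to\infty$ for the sides near $\xi=0$. Then the coefficient of $\psi\circ g$ tends to $\nu_{H,\psi}$ locally in measure. The coefficient $\nu_{H,\psi}$ depends holomorphically on $\mu_\psi$.
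\end{lem}

\begin{proof}
Away from the ends of a tooth, $g$ is a fixed map up to sign, and the sign does not matter since $\psi$ is odd. So consider a gap, and translate it to $0<y<1$. Normalize $\tau$ by real affine maps. Along a subsequence it converges, up to the boundary by reflection, to a function whose imaginary part is positive in the strip and vanishes on its boundary. The maximum principle in the closed end of the gap shows that this imaginary part is bounded as $x\to-\infty$. So the limit is $e^{\pi\xi}$, up to normalization. Hence the rescaled quadrilaterals $Q_k$ and $Q_k'$ converge, and the rescaled $\Theta_k$ converge locally in $C^1$ by (Q3).

Since $J_k\to\infty$, on each piece of $B\setminus Y_k$ below height $1$ the map $\sigma\circ\Gamma_k$ is eventually a fixed map, up to sign. There $g$ is a fixed quasiregular map composed with diffeomorphisms converging locally in $C^1$, so the coefficient of $\psi\circ g$ converges in measure.

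Subtrees of $Y_k$ starting at the same level have the same number of edges, up to $O(2^J)=o(\ell_k)$. So on the top piece the rescaled boundary values of $\Gamma_k$ converge to a map that is linear on each side of $[-\frac12,\frac12]\times[1,2]$. By (Q3) the rescaled $\Gamma_k$ converge locally in $C^1$ there. On this part, and outside the quadrilaterals, $|g|\to\infty$, so $\psi$ eventually contributes nothing to the coefficient.

The limit is independent of the sequence. It is therefore periodic, since we may translate the sequence. At each point it is either the coefficient of $\psi$ composed with a fixed map, or independent of $\psi$. This gives holomorphic dependence.
\end{proof}

Let $\Lambda_0$ be the quasiconformal map with coefficient $\nu_{H,\psi}$ that fixes $0$ and $1$. By periodicity there is $\omega_H(\psi)\in\HH$ such that
\begin{equation}\label{Effective}
\Lambda_0(x+iy)-\bigl(x+i\omega_H(\psi)y\bigr)\quad\text{has periods $1$ and $(2H+1)i$.}
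\end{equation}
The number $\omega_H(\psi)$ depends holomorphically on $\mu_\psi$.

From now on let $\psi_\zeta(w)=w|w|^{\zeta-1}$ for $|w|\le1$, and $\psi_\zeta(w)=w$ otherwise. This map is admissible, with coefficient $\frac{\zeta-1}{\zeta+1}\,w/\bar w$ in the unit disk. On the rows $1<|y|<H$ of a tooth, $\psi_\zeta\circ g$ is a constant multiple of $\exp(\mp i\pi(x+i\zeta y))$. We conclude that
\begin{equation}\label{Omega}
\lim_{H\to\infty}\omega_H(\psi_\zeta)=\zeta,\qquad \re\omega_2(\psi_\zeta)\ge\tfrac25\re\zeta.
\end{equation}
For the first statement, apply (Q2) to $\Lambda_0((2H+1)\xi)/(2H+1)$, noting that these rows fill all but a fraction $3/(2H+1)$ of the plane. For the second, the torus $\C/(\Z+5i\omega_2\Z)$ contains two disjoint annuli of modulus $\re\zeta$ in the homotopy class of the period $1$. Gr\"otzsch's inequality gives $5\re\omega_2\ge2\re\zeta$.

\subsection{Prescribing the order}
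Put
\[
P_\theta(\zeta)=\frac{\zeta\cos\theta-i\sin\theta}{\cos\theta-i\zeta\sin\theta}
=\frac{1+e^{2i\theta}\lambda}{1-e^{2i\theta}\lambda},\qquad\lambda=\frac{\zeta-1}{\zeta+1}.
\]
Call $\alpha\in\cA$ \emph{elementary} if $\alpha=2/(1+W)$, where $W=ic+\sum_l b_lP_{\theta_l}$ is a nonempty finite sum with $c\in\R$ and $b_l>0$. The map $W\mapsto2/(1+W)$ takes $\HH$ onto $\Delta$. By the Herglotz representation, elementary functions are dense in $\cA$.

\begin{prop}\label{Main}
Let $\alpha_n$ be elementary functions, let $H_n\ge2$ be integers, and let $\cP$ be a countable set of admissible maps. There is a transcendental entire function $F$, whose singular set is the closure of $\{\pm1\}\cup\{\pm e^{-\pi H_n}:n\ge1\}$, with the following property. If $\psi\in\cP$ and $F^\psi=\psi\circ F\circ\phi^{-1}$ is entire with $\phi$ quasiconformal, then
\[
\frac1{\rho(F^\psi)}=\liminf_{n\to\infty}\re\alpha_n(\omega_{H_n}(\psi)),\qquad
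\frac1{\lrho(F^\psi)}=\limsup_{n\to\infty}\re\alpha_n(\omega_{H_n}(\psi)).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the frame.} The tree contains a \emph{spine} from $1$ to $\infty$, along which $|z|$ increases. The spine consists of spiral segments, one for each \emph{block} $n=1,2,\dots$, joined by radial segments of length $1$.

In block $n$ write $\alpha_n=2/(1+W)$ as above, and put $b=\sum b_l$. We use the coordinate $s$ given by $z=\mathrm{const}\cdot e^{\alpha_n(1)s}$, with the spine on the real axis. It is defined modulo $p=\pi i(1+W(1))=\pi i(1+b)-\pi c$.

Place $t_n$ consecutive \emph{boxes} $[j,j+1]\times[0,\pi b]$ on the spine. Add their sides to the tree, except for an opening of length $1/(2n)$ in the middle of each top side. Above the boxes lies the \emph{corridor} $\pi b<\im s<\pi(1+b)$, whose upper boundary is again the spine. At each end of the block leave a bare piece of spine, of length depending only on $\alpha_n$, so that the boxes and the corridor above them lie between the circles through the two ends.

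All boxes of the block have the same contents. Divide a box into horizontal layers of heights $\pi b_l$. Choose a sequence of disjoint closed squares that covers almost all of the box. Each square lies in the interior of one layer $l$, and is a square $[0,a]^2$ in a coordinate $x+iy=e^{-i\theta_l}(s-s_0)$. Take the first $m$ squares. Add their left sides to the tree, and join an endpoint of each of these sides to the spine by a polygonal arc in the box. Choose the arcs disjoint from one another and otherwise from the squares, with all angles at least $\pi/2$.

For small $\delta$, fill each of the $m$ squares, up to a margin $O(H_n\delta)$, with a comb having $H=H_n$ and edge length $\delta$. Divide the rest of the block into edges of lengths between $\delta$ and $2\delta$. On the radial segments, pass geometrically from one edge length to the next. If $\delta$ is small enough in each block, depending on $m$, this gives a frame. Below, $C_n$ denotes constants that may depend on all the data of the first $n+1$ blocks, but not on the numbers $t_1,t_2,\dots$.

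\emph{Step 2: the size of $\tau$.} A \emph{gate} is the vertical segment across the corridor above the left side of a box. Number all gates consecutively as $\gamma_1,\gamma_2,\dots$. Let $p_j$ be the midpoint of $\gamma_j$, and put $R_j=\im\tau(p_j)$.

A gate separates $1$ from $\infty$ in $\Omega$, so $\tau(\gamma_j)$ joins the two real half-axes. Apply reflection and Koebe's theorem in a rectangle around a gate of block $n$. It follows that $\tau(\gamma_j)\subset\{R_j/C_n<|u|<C_nR_j\}$. So for $j<j'$ in block $n$, the extremal distance between $\gamma_j$ and $\gamma_{j'}$ in $\Omega$ is $\frac1\pi\log(R_{j'}/R_j)+O(C_n)$.

This extremal distance is at most $(j'-j)/\pi$, as the horizontal lines of the corridor show. It is at least $(1-\frac1{2n})(j'-j)/\pi$. To see this, use a test function of $\re s$ in the corridor that is constant above each opening and has a fixed slope elsewhere, and extend it by a constant into each box. Thus
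\begin{equation}\label{Growth}
|\log(R_{j'}/R_j)-(j'-j)|\le\frac{j'-j}{2n}+C_n.
\end{equation}
By Harnack's inequality, $\log R_j$ changes by at most $C_n$ from the last gate of block $n$ to the first gate of block $n+1$. For the same reason, every side in block $n$ or on the following radial segment has $\ell_k\ge R_j/C_n$ for some gate $j$ of the block. For the sides inside a box, this last constant depends only on the data of block $n$.

\emph{Step 3: the effect of a block.} Let $\cP_n$ consist of the first $n$ elements of $\cP$. For $\psi\in\cP$ let $\phi$ be a quasiconformal map fixing $0$ with the same coefficient as $\psi\circ g$. Its dilatation is at most $K_0$ times that of $\psi$. Put $h_n=\re\alpha_n(\omega_{H_n}(\psi))$.

We claim that one can choose $N$, $m$, $\delta$ and $R^*$, depending only on $n$, $\alpha_n$, $H_n$ and $\cP_n$, with the following property. If $\psi\in\cP_n$, the gates $j,\dots,j+N$ belong to block $n$, and $R_j,\dots,R_{j+N}\ge R^*$, then
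\begin{equation}\label{Block}
\Bigl|\log\Bigl|\frac{\phi(p_{j+N})}{\phi(p_j)}\Bigr|-Nh_n\Bigr|\le\frac Nn.
\end{equation}

Write $\omega=\omega_{H_n}(\psi)$. Let $\Lambda$ be the continuous piecewise affine map of the $s$-plane with $\Lambda(0)=0$ and $\partial\Lambda/\partial\re s=1$, for which $\partial\Lambda/\partial\im s$ equals $iP_{\theta_l}(\omega)$ in layer $l$ and $i$ in the corridor. Here the layers and the corridor are extended to full horizontal strips and repeated with period $p$. In the coordinate of a square in layer $l$, a direct computation gives
\[
\Lambda=\frac{x+i\omega y}{\cos\theta_l-i\omega\sin\theta_l}+\mathrm{const}.
\]
Moreover $\Lambda(s+p)=\Lambda(s)+\pi i(1+W(\omega))$. So $\Phi=\exp(\alpha_n(\omega)\Lambda)$ is a quasiconformal map of the punctured $z$-plane, and $\log|\Phi(p_{j+N})/\Phi(p_j)|=Nh_n$.

Suppose first that $\phi$ has the same coefficient as $\Phi$ in the boxes and the corridor between the two gates. Then $\phi\circ\Phi^{-1}$ is conformal in a round annulus whose boundary circles are at bounded distance from $\Phi(p_j)$ and $\Phi(p_{j+N})$. By (Q1) and the conformal invariance of modulus, the left side of \eqref{Block} is bounded independently of $N$. Fix $N$ so that this bound is less than $N/(2n)$ for all $\psi\in\cP_n$.

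Now let $m\to\infty$ and $\delta\to0$, and let $R^*\to\infty$ so fast that $\ell_k\to\infty$ uniformly for the sides inside the $N$ boxes. This is possible by Step 2. If the claim is false, we get a sequence of frames violating \eqref{Block} for one $\psi$. Rescale so that $p_j=\phi(p_j)=1$, and pass to a limit of the maps $\phi$.

On compact subsets of the corridor, eventually $g=e^{-i\pi\tau}$ and $|g|\to\infty$. So the limit is conformal there. In each square, Lemma \ref{Periodic} shows that the coefficient of $\phi$ differs from that of a suitable translate of $\delta\Lambda_0((x+iy)/\delta)$ by a function tending to $0$ in measure. By \eqref{Effective} and (Q2), the limit has the coefficient of $x+i\omega y$ in that square. The squares cover almost all of the boxes, so the limit has the coefficient of $\Phi$ between the two gates. This contradicts the choice of $N$ and proves the claim.

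\emph{Step 4: the lengths of the blocks.} Make the choices of Step 3 in every block, and enlarge $C_n$ so that it exceeds the number $N$ of block $n$. Multiply $\tau$ by a large constant and choose $t_1,t_2,\dots$ successively large. By Step 2 we can arrange that $R_j\ge R^*$ throughout each block, that all $\ell_k>\ell_*$, and that
\[
t_n\ge n\,(t_1+\dots+t_{n-1}+C_1+\dots+C_{n+1}).
\]
Lemma \ref{Fold} now gives $g$. Let $F$ be the entire function obtained by precomposing $g$ with a quasiconformal map. It has the stated singular set. Up to an affine change of variable, $F^\psi=\psi\circ g\circ\phi^{-1}$ with $\phi$ as in Step 3.

Let $n(j)$ be the block containing gate $j$, so that $C_{n(j)}=o(j)$. By \eqref{Growth}, \eqref{Block} and (Q1),
\begin{equation}\label{Sums}
\log R_j=j+o(j),\qquad \log|\phi(p_j)|=\sum_{i\le j}h_{n(i)}+o(j).
\end{equation}
We have $\log|g(p_j)|=\pi R_j$. On the other hand, $\gamma_j$, the side of the box below it and a piece of the spine form a Jordan curve around $0$. This curve stays within distance $C_{n(j)}$ of $p_j$, and $\log|g|\le C_{n(j)}R_j$ on it by Lemma \ref{Fold}. The maximum principle and (Q1) give
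\[
\log\log M\bigl(e^{-o(j)}|\phi(p_j)|,F^\psi\bigr)-o(j)\le j\le\log\log M\bigl(|\phi(p_j)|,F^\psi\bigr)+o(j).
\]
Since $M(r,F^\psi)$ is increasing and $0\le h_n\le2$, it follows from \eqref{Sums} that $1/\rho(F^\psi)$ and $1/\lrho(F^\psi)$ are the lower and upper limits of $\frac1j\sum_{i\le j}h_{n(i)}$. Up to $o(1)$, this average lies between $h_{n(j)-1}$ and $h_{n(j)}$, and it equals $h_n$ at the end of block $n$. The proposition follows.
\end{proof}

\subsection{Conclusion}
Every nonempty compact set $A\subset\cA$ is the set of limit functions of some sequence of elementary functions $\alpha_n$.

\begin{proof}[Proof of Theorem \ref{ClassB}]
Only the converse remains. Apply Proposition \ref{Main} to such a sequence, with $H_n=n+1$ and with $\cP$ consisting of the $\psi_\zeta$ for a countable dense set of $\zeta$. Then $F\in\cB$, and the $F^{\psi_\zeta}$ form a Beltrami family. By \eqref{Omega} its order and lower order are $\rho_A(\zeta)$ and $\lrho_A(\zeta)$ on the dense set, and hence everywhere by continuity.
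\end{proof}

\begin{proof}[Proof of Theorem \ref{ClassS}]
Take $H_n=2$ in Proposition \ref{Main}, and put $f=F^2$. Then $S(f)=E:=\{0,e^{-4\pi},1\}$. Let $\cT$ be the Teichm\"uller space of $\C\setminus E$. An admissible map $\psi$ defines a map $\tilde\psi$ of the same dilatation by $\tilde\psi(w^2)=\psi(w)^2$, and $(F^\psi)^2$ is the deformation of $f$ by $\tilde\psi$. Every point of $\cT$ is represented by such a $\tilde\psi$. Locally on $\cT$ we can choose its coefficient to depend holomorphically on the point.

Suppose that $\tilde\psi$ and $\tilde\psi'$ represent the same point. Then the two deformations of $f$ have the same order. Applying the proposition to constant sequences gives $\re\alpha(\omega_2(\psi))=\re\alpha(\omega_2(\psi'))$ for all elementary $\alpha$, so $\omega_2(\psi)=\omega_2(\psi')$. Thus $\omega_2$ defines a holomorphic map $\omega:\cT\to\HH$, independent of $A$. Let $\cP$ represent a dense subset of $\cT$. By continuity, the order and the lower order on all of $\cT$ are $\rho_A\circ\omega$ and $\lrho_A\circ\omega$.

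Identify $\cT$ with $\HH$ by a complete family. For $x>1$ let $\zeta_x$ be the point represented by $\tilde\psi_x$. Then $d(1,\zeta_x)\le\log x$, and $\re\omega(\zeta_x)\ge2x/5$ by \eqref{Omega}. So a subsequence of the $\zeta_x$ tends to a boundary point. We choose the angle $\theta$ of the complete family so that this point is $\infty$. The function $\log\re\omega$ is $1$-Lipschitz for $d$, so along the subsequence
\[
\log\re\omega(\zeta)\ge\log\tfrac25+d(1,\zeta_x)-d(\zeta,\zeta_x)\longrightarrow\log\tfrac25+\log\re\zeta.
\]
By the Julia--Carath\'eodory theorem, $\omega(x)/x\to c$ for some $c\in[2/5,\infty)$. Finally replace $\omega$ by $\omega/c$, and apply the construction to the functions $\alpha(\zeta/c)$, $\alpha\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TwoPoint}]
Only existence remains. The case $\rho_0=\rho_1=1/2$ follows from Theorem \ref{ClassS} with $A=\{2\}$. So let $1/2<\rho_0\le\rho_1$. Note that if $A=\{2/(1+W)\}$, then $2\rho_A-1=W$ wherever $W$ is positive.

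In $\cB$, apply Theorem \ref{ClassB} with $W(\zeta)=(2\rho_0-1)\zeta$. Take $f_1$ and $f_x$, where $x=(2\rho_1-1)/(2\rho_0-1)\le K$.

In $\cS$, strictness lets us choose $c$ with $c<2\rho_0-1$ and $2\rho_1-1<Kc$. Apply Theorem \ref{ClassS} with $W(\zeta)=c\zeta/N$. As $N\to\infty$, the values of $2\rho-1$ at $\zeta=N$ and $\zeta=KN$ tend to $c$ and $Kc$. So for large $N$ the order takes both values $\rho_0$ and $\rho_1$ on $[N,KN]$, by continuity. The two corresponding functions are $K$-equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AllOrders}]
Put $v=\log(1+\zeta)$ and $W(\zeta)=\exp(\frac16v\sin\log v)$. The function $v\sin\log v$ is real for $v>0$, and its derivative is bounded by $2\cosh(\pi/2)<6$ for $\re v>0$. As $|\im v|<\pi/2$, the function $W$ maps $\HH$ into itself. As $x\to+\infty$, the positive numbers $W(x)$ have lower limit $0$ and upper limit $\infty$. Apply Theorem \ref{ClassS} with $A=\{2/(1+W)\}$. Since $d(\omega(x),x)\to0$, \eqref{Pick} gives $(2\rho(f_x)-1)/W(x)\to1$. By continuity, the order takes every value in $(1/2,\infty)$.

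For the second statement take $A=\{1,\,2/(1+\zeta/N)\}$ with $N$ large. Then $\rho(f_\zeta)=1$ near $\zeta=1$, while $\rho(f_x)\to\infty$ as $x\to+\infty$.
\end{proof}

\end{document}
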